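\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\dD}{\mathcal{D}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\uU}{\mathcal{U}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Per}[1]{{}^{#1}\mathrm{Per}}
\newcommand{\hHom}{\mathcal{H}\mathrm{om}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Id}{Id}
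\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\newtheorem*{THM*}{Theorem}
\newtheorem{LEM}{Lemma}[section]
\newtheorem{THM}[LEM]{Theorem}
\newtheorem{PROP}[LEM]{Proposition}
\newtheorem{COR}[LEM]{Corollary}
\theoremstyle{definition}
\newtheorem{DEF}[LEM]{Definition}

\begin{document}
\title{Webs of flops and perverse schobers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A. Bodzenta and A. Bondal proved that the fiber product induces a derived equivalence for a flop with fibers of dimension at most 1 over a variety $Y$ with canonical hypersurface double points. For affine $Y$, they extended this equivalence to a spherical pair. We generalize both results from a single flop to a whole web of flops over an arbitrary quasi-projective base.

We prove that the fiber product of any two models in a web induces an equivalence, and that the derived categories of the models are the chamber categories of a perverse schober on a hyperplane arrangement. At every wall, the derived inclusion of the abelian null-category is a spherical functor.

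If $Y$ has compound Du Val singularities, in any dimension, we construct a perverse schober on the whole torus $N^1(X/Y)\otimes\mathbb{C}^*$. This carries out the proposal of A. Bondal, M. Kapranov and V. Schechtman for all flopping contractions of Gorenstein terminal threefolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Flops are expected to induce equivalences of derived categories \cite{BO}. This is known for Gorenstein terminal threefolds \cite{Br,Ch} and, in any dimension, for flops of curves over hypersurface double points \cite{VdB}. Going across a flop and back gives a non-trivial auto-equivalence. Following M. Kapranov and V. Schechtman \cite{KS}, one would like to see it as the monodromy of a perverse schober, a categorified perverse sheaf.

For a single flop this was done by A. Bodzenta and A. Bondal \cite{BB}. They consider a flop $X\xrightarrow{f}Y\leftarrow X^+$ of Gorenstein varieties with fibers of dimension at most 1, where $Y$ has canonical hypersurface singularities of multiplicity two. They prove that pull-back and push-forward through $W=X\times_YX^+$ is an equivalence. When $Y$ is affine and is a principal divisor in a smooth variety, they also prove that $\dD^b(X)$ and $\dD^b(X^+)$ form a spherical pair in $\dD^b(W)/\kK^b$, where $\kK^b$ is the common kernel of the two push-forwards. The flop-flop functor is then the cotwist of a spherical functor
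$$
\Psi\colon\dD^b(\mathscr{A}_f)\to\dD^b(X),\qquad \mathscr{A}_f=\{E\in\Coh(X)\mid Rf_*E=0\}.
$$

A spherical pair is a schober on a disc with one singular point. If the relative Picard rank is greater than one, $X$ and $X^+$ are just two members of a web of models of $Y$. For threefolds, W. Donovan and M. Wemyss \cite{DW1} organized the flop functors of such a web into a local system of categories on the complement of a hyperplane arrangement. Over a complete local base it is a part of a larger local system, on the stringy K\"ahler moduli space \cite{HW2,DW3}. A. Bondal, M. Kapranov and V. Schechtman proposed that the local systems of birational geometry, those of \cite{DW1} among them, extend to schobers across all strata \cite[Proposal 3.2]{BKS}. Extensions over the stringy K\"ahler moduli space were constructed for standard flops by W. Donovan \cite{Do}, and for quotients of quasi-symmetric representations by \v{S}. \v{S}penko and M. Van den Bergh \cite{SV}.

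Our main result gives the extension for all flopping contractions of Gorenstein terminal threefolds and for their analogues in higher dimension.

\begin{THM*}
Let $Y$ be a quasi-projective variety with compound Du Val singularities, and let $X\to Y$ be a small projective birational morphism, with $X$ normal and fibers of dimension at most 1. There exist a periodic, locally finite arrangement $\hH$ of affine hyperplanes in $N^1(X/Y)_{\RR}$ and an $N^1(X/Y)$-equivariant $\hH$-schober $(\eE_\sigma)$ with the following properties.
\begin{enumerate}
\item The chambers $a$ whose closures contain $0$ correspond to the iterated flops $X_a$ of $X$ over $Y$, and $\eE_a\simeq\dD^b(X_a)$.
\item For any two such chambers, the transition equivalence $G_{ab}\colon\dD^b(X_b)\to\dD^b(X_a)$ is induced by the closure of the graph of $X_a\dashrightarrow X_b$. The fiber product $X_a\times_YX_b$ also induces an equivalence, namely $G_{a,-b}\,G_{-b,b}$.
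\item At the wall $\sigma$ of a flop $X_a\to Z\leftarrow X_b$, we have $\eE_\sigma\simeq\dD^b(X_a\times_ZX_b)/\kK^b$.
\item The monodromy around any wall is the cotwist of a spherical functor whose source is the bounded derived category of an abelian category $\mathscr{A}$. Its twist is $\nu[4]$, for an auto-equivalence $\nu$ of $\mathscr{A}$. For the wall in (3), $\mathscr{A}$ is the null-category of $X_a\to Z$.
\end{enumerate}
\end{THM*}

The part of the theorem that concerns a neighborhood of $0$ holds under weaker assumptions, which include those of \cite{BB}. We now explain this together with the steps of the proof.

\vspace{0.3cm}
\noindent\textbf{Flop functors for any two models.}

Let $M$ and $M'$ be the push-forwards to $Y$ of Van den Bergh's generators on two small models $X$ and $X'$. We show that the closure of the graph is always represented by the bimodule $\hHom(M,M')$, and the fiber product by $\hHom(M,M'^\vee)$ (Proposition \ref{prop_kernels}). No assumption on singularities is needed for this. We deduce that both give equivalences for any two members of a web (Corollary \ref{cor_equiv}). The equivalence of \cite{BB} is the case of a web with two members.

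Closures of graphs were used as kernels for the Grothendieck resolution by R. Bezrukavnikov and S. Riche \cite{BR}. For threefolds, the relation between flops and mutations is due to M. Wemyss \cite{We}, and the composition law for the bimodules $\Hom(M,M')$ to Y. Hirano, O. Iyama and M. Wemyss \cite{HW1,IW2}.

\vspace{0.3cm}
\noindent\textbf{Spherical pairs over an arbitrary base.}

The bases of the flops in a web are usually not affine, even if $Y$ is. We prove that $\dD^b(W)/\kK^b$ is the derived category of the sheaf of endomorphisms of $M\oplus M^+$. This gives the spherical pair and the spherical functor $\Psi$ over any quasi-projective base (Theorem \ref{thm_flop}). In contrast with the affine case, the twist need not be a shift.

F. Barbacovi \cite{Ba} obtained 4-periodical semi-orthogonal decompositions (SODs) for general roofs that induce equivalences, with an abstractly defined source category. Auto-equivalences defined by the sheaf of contraction algebras were studied in \cite{DW2} and by M. Godinho \cite{Go}, who also describes the functor on the source category by a Tor bimodule.

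\vspace{0.3cm}
\noindent\textbf{The schober.}

To a face $\sigma$ we attach the derived category of the endomorphisms of $\bigoplus M_a$, where $a$ runs over the chambers around $\sigma$ (Theorem \ref{thm_schober}). This is modelled on the window categories of \cite{SV}. In the compound Du Val case we produce a sheaf $M_a$ for every chamber of the affine arrangement. For complete local threefolds, the arrangement and the modules are due to O. Iyama and M. Wemyss \cite{IW2}, see also \cite{To}. We give a direct argument that works in any dimension, and in Appendix \ref{app_global} we pass from modules to sheaves on $Y$.

One might hope that every $\eE_\sigma$ is a quotient of the derived category of a variety which dominates the models around $\sigma$, as it is for the wall of a flop. In Appendix \ref{app_roof} we show that this is false. We do not know whether reducible or derived schemes can always replace varieties here. Fibers of dimension greater than 1 are not treated in this paper.

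\vspace{0.3cm}
\noindent\textbf{Notation.}

We work over an algebraically closed field $k$ of characteristic zero, and $Y$ is a normal quasi-projective variety of dimension $n\geq3$. For a closed point $y\in Y$, we put $R=\widehat{\oO}_{Y,y}$ and $\widehat X=X\times_Y\Spec R$. A statement holds \emph{locally} if it holds after this base change for every $y$.

For reflexive sheaves on $Y$, or reflexive $R$-modules, we write
$$
[L,M]=\hHom(L,M),\qquad\Lambda_M=[M,M].
$$
Thus $[L,M]$ is a left $\Lambda_M$-module and a right $\Lambda_L$-module. The derived categories $\dD^b(\Lambda)$ and $\dD^-(\Lambda)$ are those of coherent right modules. By $\add M$ we denote the category of direct summands of finite sums of copies of $M$. A module is \emph{basic} if its indecomposable summands are pairwise non-isomorphic.

\vspace{0.3cm}
\noindent\textbf{Assumptions.}

A \emph{model} of $Y$ is a projective birational morphism $f\colon X\to Y$ such that $X$ is normal, the exceptional locus has codimension at least 2, the fibers have dimension at most 1, and $Rf_*\oO_X=\oO_Y$. We identify Weil divisors, and reflexive sheaves, on $Y$ and on its models. We refer to the following conditions.
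\begin{itemize}
\item \textit{(p)} The assumption of \cite{BB}: the model $X$ is Gorenstein, and $Y$ has canonical hypersurface singularities of multiplicity at most two.
\item \textit{(v)} Models $X$ and $X^+$ form a \emph{\textbf{V}an den Bergh flop}: locally, the projective objects of $\Per{-1}(X/Y)$ and of $\Per{0}(X^+/Y)$ have the same push-forwards to $Y$.
\item \textit{(d)} $Y$ has compound \textbf{D}u Val singularities: every $\oO_{Y,y}$ contains a regular sequence $g_1,\ldots,g_{n-2}$ whose quotient is regular or Du Val.
\end{itemize}
Condition (d) implies (p), and under (p) the flop exists and satisfies (v). Condition (v) does not restrict the singularities: for example, it is preserved under the product with any normal variety. Gorenstein terminal threefolds satisfy (d) by \cite{Re}.

\section{Flop functors as bimodule functors}

In this section we compute the bimodules that represent the fiber product and the graph for an arbitrary pair of models.

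\subsection{Tilting bimodules}\label{ssec_tilting}

For $L\neq0$, the functor $[L,-]$ identifies reflexive $R$-modules with the right $\Lambda_L$-modules that are reflexive over $R$ \cite[Proposition 2.4]{IR}. For non-zero reflexive $L$ and $M$, put
$$
\phi_{L,M}=(-)\otimes^{\mathbf L}_{\Lambda_M}[L,M]\colon\dD^-(\Lambda_M)\to\dD^-(\Lambda_L).
$$
We call $[L,M]$ \emph{tilting} if locally, as a right $\Lambda_L$-module, it has projective dimension at most 1, has no self-extensions and generates the perfect complexes. By classical tilting theory, this is equivalent to the same conditions over $\Lambda_M$. In this case $\phi_{L,M}$ is an equivalence $\dD^b(\Lambda_M)\to\dD^b(\Lambda_L)$, because the unit and counit of its adjunction with $R\hHom$ can be checked locally. Since $[L,M]=[M^\vee,L^\vee]$, every statement about such bimodules has a \emph{dual}, in which the two arguments exchange their roles.

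We call a triple $(L,M,N)$ \emph{transitive} if composition gives an isomorphism
$$
[M,N]\otimes^{\mathbf L}_{\Lambda_M}[L,M]\to[L,N].
$$
Then $\phi_{L,M}\,\phi_{M,N}\simeq\phi_{L,N}$. If two of the three bimodules are tilting, the third is a two-sided tilting complex. Hence it is tilting as soon as it has projective dimension at most 1 on one side.

Suppose that $[M,N]$ has a local projective resolution $[M,P_1]\to[M,P_0]$, with $P_i\in\add M$. Then transitivity means exactness of
\begin{equation}\label{eq_trans}
0\to[L,P_1]\to[L,P_0]\to[L,N]\to0.
\end{equation}

\subsection{Van den Bergh's generator}

Let $f\colon X\to Y$ be a model. Recall that objects of $\Per{-1}(X/Y)$ have cohomology in degrees $-1$ and $0$ only. We use the following results of \cite[Sections 3 and 4]{VdB}.
\begin{itemize}
\item[(V1)] A sheaf that lies in $\Per{-1}(\widehat X/R)$ is globally generated. The projective objects of this category are the globally generated vector bundles $\gG$ with $H^1(\gG^\vee)=0$. Their duals are the projective objects of $\Per{0}(\widehat X/R)$.
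\item[(V2)] The degrees on the curves $C_1,\ldots,C_r$ of the closed fiber identify $\Pic\widehat X$ with $\ZZ^r$. Nef line bundles are globally generated. The indecomposable projective objects of $\Per{-1}(\widehat X/R)$ are $\mM_0=\oO$ and bundles $\mM_1,\ldots,\mM_r$ with $c_1(\mM_i)\cdot C_j=\delta_{ij}$.
\item[(V3)] There is a vector bundle $\mM$ on $X$, with $\oO_X$ as a summand, which is locally a projective generator of $\Per{-1}$. For $M=f_*\mM$, the functors $Rf_*\hHom(\mM,-)$ and $Rf_*\hHom(\mM^\vee,-)$ identify $\dD^b(X)$ with $\dD^b(\Lambda_M)$ and with $\dD^b(\Lambda_{M^\vee})$. The first one takes $\Per{-1}(X/Y)$ to $\Coh(\Lambda_M)$.
\item[(V4)] Under (p), there is a model $X^+$ with the same Cartier divisors as $X$, such that $D$ is relatively ample on $X^+$ if and only if $-D$ is relatively ample on $X$. The pair $X,X^+$ satisfies (v).
\end{itemize}
We call $M$ the \emph{generator} of $X$. Condition (v) says that $\add M^+=\add M^\vee$ locally. Note that, by (V1),
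\begin{equation}\label{eq_syzygy}
\text{the kernel of a surjection } R^m\to M \text{ lies in }\add M^\vee.
\end{equation}
Indeed, the kernel of $\oO^m\to\mM$ has no $H^1$, and its dual is globally generated. Here and below we use that $H^2$ of any quasi-coherent sheaf vanishes over an affine base, so that $H^1$ is right exact.

\subsection{The fiber product and the graph}

Let $X$ and $X'$ be models, $W=X\times_YX'$, and $\Gamma\subset W$ the reduced closure of the graph of $X\dashrightarrow X'$. Denote by $p$, $q$ and $\pi$ the projections to $X$, $X'$ and $Y$. We consider the functors $\dD^-(X')\to\dD^-(X)$
$$
F=Rp_*Lq^*,\qquad G=R(p|_\Gamma)_*L(q|_\Gamma)^*.
$$

\begin{PROP}\label{prop_kernels}
For any two models, we have $Rp_*\oO_\Gamma=\oO_X$ and
\begin{align*}
R\pi_*\big(p^*\mM^\vee\otimes q^*\mM'\otimes\oO_\Gamma\big)&=[M,M'],\\
R\pi_*\big(p^*\mM^\vee\otimes q^*\mM'^\vee\big)&=[M,M'^\vee].
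\end{align*}
Under the equivalences of (V3), $G\simeq\phi_{M,M'}$ and $F\simeq\phi_{M,M'^\vee}$.
\end{PROP}
\begin{proof}
The last statement follows from the others by the projection formula. For those, we may assume $Y$ is affine.

Let $\gG$ be a vector bundle on $X'$ with $H^1(\gG)=0$, and let $B$ be a $k[Y]$-module. A free presentation of $B$ gives an exact sequence $\gG^{\oplus J}\to\gG^{\oplus I}\to\gG\otimes B\to0$. Both $\gG\otimes B$ and the image of the first map have no $H^1$. Hence $H^0(\gG)\otimes B\to H^0(\gG\otimes B)$ is onto. Taking for $B$ the coordinate rings of affine open subsets of $X$, we get
\begin{equation}\label{eq_base_change}
R^1p_*q^*\gG=0,\qquad f^*H^0(\gG)\twoheadrightarrow p_*q^*\gG.
\end{equation}
For $\gG=\oO$, this gives $Rp_*\oO_W=\oO_X$. As $X$ is normal, $p_*\oO_\Gamma=\oO_X$. Therefore $Rp_*\oO_\Gamma=\oO_X$, and the ideal $\mathcal I$ of $\Gamma$ in $W$ satisfies $Rp_*\mathcal I=0$. The bundle $\mM'$ is a quotient of a trivial bundle and $\mM'^\vee$ is a subbundle of one, so
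\begin{equation}\label{eq_ideal}
R^1p_*(\mathcal I\otimes q^*\mM')=0,\qquad p_*(\mathcal I\otimes q^*\mM'^\vee)=0.
\end{equation}

Let $(\fF,N)$ be either $(G(\mM'),M')$ or $(F(\mM'^\vee),M'^\vee)$. By (\ref{eq_base_change}) and (\ref{eq_ideal}), $\fF$ is a sheaf, a quotient of $f^*N$, and a subsheaf of the push-forward of a vector bundle from $\Gamma$. In particular, it is torsion-free, and $H^0(\fF)=N$ because $N$ is reflexive. Global generation of $\fF$ and vanishing of $H^1(\mM^\vee)$ give $\Ext^1(\mM,\fF)=0$. Finally, $f^*M\to\mM$ is onto with torsion kernel, so $\Hom(\mM,\fF)=\Hom(f^*M,\fF)=[M,N]$.
\end{proof}

\begin{LEM}\label{lem_integral}
If $X$ and $X'$ satisfy (v), then $W=\Gamma$.
\end{LEM}
\begin{proof}
We work locally. By (\ref{eq_syzygy}) and (v), the kernel of a surjection $R^m\to M'$ is the module of sections of a bundle $\gG\in\add\mM$. Since $\gG$ is globally generated, $f^*M'=\oO^m/\gG$. This sheaf has projective dimension at most 1 and is locally free in codimension 1, so it is torsion-free. By (\ref{eq_base_change}), it equals $p_*q^*\mM'$. Hence the torsion subsheaf $p_*(\mathcal I\otimes q^*\mM')$ is zero, and $Rp_*(\mathcal I\otimes q^*\mM')=0$ by (\ref{eq_ideal}). Over an affine open subset of $X$ the morphism $q$ is affine, and $\mM'^\vee$ generates the derived category of quasi-coherent sheaves on $X'$. Thus $\mathcal I=0$.
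\end{proof}

\section{Wall-crossing}

We show that the tilting property propagates through a web, one flop at a time.

\subsection{Signs and adjacent modules}

We work over $R$. Let $[L,M]$ be tilting. Its minimal projective resolution over $\Lambda_M$ has the form
\begin{equation}\label{eq_res}
0\to[M^1,M]\to[M^0,M]\to[L,M]\to0,
\end{equation}
for a complex $L\to M^0\to M^1$ with $M^i\in\add M$. By the Brenner--Butler theorem, $\phi_{L,M}$ takes a simple module to a non-zero object concentrated in a single degree. Hence every indecomposable summand of $M$ occurs in exactly one of $M^0$ and $M^1$. We call it \emph{$L$-positive} in the first case and \emph{$L$-negative} in the second.

Put $v(N)=(\rk N,c_1(N))\in\ZZ\oplus\Cl R$. The complex $0\to L\to M^0\to M^1\to0$ is exact in codimension 1, so
\begin{equation}\label{eq_class}
v(L)=v(M^0)-v(M^1).
\end{equation}
The same holds for each summand of $L$ and the corresponding summand of the complex.

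\begin{DEF}
Modules $M$ and $M'$ are \emph{adjacent along} a non-zero $U\in\add M\cap\add M'$ if $[M,M']$ and $[M',M]$ are tilting, and all maps $M\to M'$ and $M'\to M$ factor through $\add U$.
\end{DEF}

In this case choose maps $U_0\to M'$ and $U_1\to M$, with $U_i\in\add U$, through which all maps from $U$ factor. Denote their kernels by $K$ and $K'$:
\begin{equation}\label{eq_exchange}
0\to K\to U_0\to M',\qquad 0\to K'\to U_1\to M.
\end{equation}
The map $[M,U_0]\to[M,M']$ is onto, so its kernel $[M,K]$ is projective, that is, $K\in\add M$. As a tilting module generates, $\add(U\oplus K)=\add M$. Similarly, $[M',K']\to[M',U_1]$ is a projective resolution of $[M',M]$, and $\add(U\oplus K')=\add M'$.

\begin{LEM}\label{lem_crossing}
Let $[L,M]$ be tilting, and let $M$ and $M'$ be adjacent along $U$. Consider the indecomposable summands of $M$ that are not in $\add U$.
\begin{itemize}
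\item[(i)] If all of them are $L$-positive, then $(L,M,M')$ is transitive.
\item[(ii)] If all of them are $L$-negative, then $(L,M',M)$ is transitive.
\end{itemize}
In both cases $[L,M']$ is tilting.
\end{LEM}
\begin{proof}
(i) We have $M^1\in\add U$. First, we check that every map $L\to M'$ extends to $M^0$. For maps to $U$ this holds by (\ref{eq_res}), so it suffices to consider $\alpha\colon L\to K'$. Extend the composite $L\to K'\to U_1$ to $\beta\colon M^0\to U_1$. The composite of $\beta$ with $U_1\to M$ vanishes on $L$, hence is induced by a map $M^1\to M$. The latter lifts to $U_1$, because $M^1\in\add U$. Subtracting the resulting map $M^0\to M^1\to U_1$ from $\beta$, we get an extension of $\alpha$ with values in $K'$.

It follows that
$$
0\to[M^1,M']\to[M^0,M']\to[L,M']\to0
$$
is exact; left exactness can be checked in codimension 1, as the terms are reflexive. Over $\Lambda_{M'}$, the first term is projective and the second has projective dimension at most 1. Hence so does the third. Moreover, every map $M^0\to M'$ lifts to $U_0$, so $[L,U_0]\to[L,M']$ is onto. By (\ref{eq_trans}), the triple is transitive.

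(ii) We have $M^0\in\add U$, so every map $L\to M$ lifts to $U_1$. Thus
$$
0\to[L,K']\to[L,U_1]\to[L,M]\to0
$$
is exact. This gives transitivity. It also shows that $[L,K']$, and hence $[L,M']$, has projective dimension at most 1 over $\Lambda_L$.

In both cases the last statement follows from Section \ref{ssec_tilting}.
\end{proof}

\subsection{Flops give adjacent modules}

For a model $X_b$, we denote by $M_b$ its generator and by $M_{b,i}$ the local summands given by (V2).

\begin{LEM}\label{lem_wall}
Let $X_b$, $X_c$ and $Z$ be models of $Y$ such that $X_b\xrightarrow{h_b}Z\xleftarrow{h_c}X_c$ satisfies (v). Then $M_b$ and $M_c$ are locally adjacent along the generator $U$ of $Z$. For $i>0$, the summand $M_{b,i}$ lies outside $\add U$ if and only if $h_b$ contracts $C_i$.
\end{LEM}
\begin{proof}
We work over $R$. Denote by $\uU$ the projective generator on $Z$, as well as its pull-backs. The latter are projective by (V1). The degree of $\uU$ on $C_i$ is zero exactly when $C_i$ is contracted, which proves the last statement.

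On $X_c$, choose an exact sequence
$$
0\to\kK\to\uU_0\to\mM_c\to0,
$$
with $\uU_0\in\add\uU$, that stays exact under $\Hom(\uU,-)$. Then $\Ext^1(\uU,\kK)=0$. For any sheaf $\gG$, the group $\Ext^1(\kK,\gG)$ is a quotient of $\Ext^1(\uU_0,\gG)$. Hence the bundle $\tT=\uU\oplus\kK$ satisfies $\Ext^1(\tT,\tT\oplus\mM_c)=0$, and it generates. For $T=H^0(\tT)$, it follows that $[T,M_c]$ is tilting and that all maps $T\to M_c$ factor through $\add U$. By symmetry, it remains to prove that $\add T=\add M_b$.

Since $R\Hom(\uU,\kK)$ is concentrated in degree zero, $Rh_{c*}\kK$ lies in $\Per{-1}(\widehat Z/R)$. It has no negative cohomology, so it is a globally generated sheaf. Thus $R^1h_{c*}\kK=0$, and $\kK^\vee$ is globally generated, being a quotient of $\uU_0^\vee$. By (V1) over $Z$, the bundle $\kK$ is locally projective in $\Per{0}(X_c/Z)$. By (v), the corresponding reflexive sheaf $\kK_b$ on $X_b$ is locally projective in $\Per{-1}(X_b/Z)$.

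In particular, $\kK_b$ is a vector bundle and a quotient of $h_b^*h_{c*}\kK$, so it is globally generated. The objects $Rh_{b*}\kK_b^\vee$ and $Rh_{c*}\kK^\vee$ are the same reflexive sheaf, so $H^1(\kK_b^\vee)=H^1(\kK^\vee)=0$. By (V1), $T\in\add M_b$. Now $T$ and $M_c$ have equally many non-isomorphic indecomposable summands, because $[T,M_c]$ is tilting. So $M_b$ has at least as many as $M_c$, and by symmetry exactly as many. Hence $\add T=\add M_b$.
\end{proof}

\begin{LEM}\label{lem_sign}
Let $X_a$ and $X_b$ be models with $[M_a,M_b]$ tilting. Let $D$ be an $\RR$-divisor which is $\RR$-Cartier on both and relatively ample on $X_a$. Then $D\cdot C_i\neq0$ for every curve $C_i$ in a fiber of $X_b$, and $D\cdot C_i>0$ if and only if $M_{b,i}$ is $M_a$-positive.
\end{LEM}
\begin{proof}
Locally $D=\sum_{j>0}d_j\,c_1(M_{a,j})$ with all $d_j>0$. By (\ref{eq_class}), the number $c_1(M_{a,j})\cdot C_i$ is the multiplicity of $M_{b,i}$ in the complex of $M_{a,j}$, taken with the sign of $M_{b,i}$. The complex of $M_{a,0}=R$ involves $R$ only. Hence this multiplicity is non-zero for some $j>0$.
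\end{proof}

\subsection{Webs of flops}

Let $\hH$ be a locally finite arrangement of affine hyperplanes in a real vector space. A chamber $b$ lies \emph{between} chambers $a$ and $c$ if no hyperplane separates $b$ from both of them.

\begin{DEF}
Non-zero reflexive sheaves $M_a$, indexed by the chambers, form a \emph{compatible family} if all $[M_a,M_b]$ are tilting and $(M_a,M_b,M_c)$ is transitive whenever $b$ lies between $a$ and $c$.
\end{DEF}

It suffices to check transitivity when $b$ and $c$ share a wall. Indeed, let $c'$ be the neighbor of $c$ across a hyperplane that separates $c$ from $b$. Then $c'$ lies between $b$ and $c$ and between $a$ and $c$, while $b$ lies between $a$ and $c'$. The general case follows from associativity, by induction on the number of hyperplanes that separate $b$ from $c$.

\begin{DEF}
Let $\LL$ be a finitely generated group of Weil divisors on $Y$, and $V=\LL\otimes\RR$. A \emph{web} is a finite set of models $X_a$ such that:
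\begin{itemize}
\item[(i)] the divisors in $\LL$ are Cartier on every $X_a$;
\item[(ii)] the cones $a\subset V$ of classes relatively ample on $X_a$ are the interiors of the maximal cones of a complete fan;
\item[(iii)] if $b$ and $c$ share a wall, then $X_b$ and $X_c$ satisfy (v) over a model $Z$ of $Y$, and the curves contracted in $Z$ are those orthogonal to the wall.
\end{itemize}
\end{DEF}

Under (p), the models $X$ and $X^+$ form a web, with $\LL$ generated by an $f$-ample divisor. Under (d), we shall construct a web with $V=N^1(X/Y)_\RR$ (Proposition \ref{prop_cdv_web}).

\begin{THM}\label{thm_web}
The cones of a web are the chambers of an arrangement of linear hyperplanes. The generators $M_a$ form a compatible family. For every $a$, the models $X_a$ and $X_{-a}$ satisfy (v) over $Y$.
\end{THM}
\begin{proof}
Fix $a$, and suppose that $[M_a,M_b]$ is tilting, as it is for $b=a$. Let $c$ share a wall with $b$, and let $\alpha$ be a linear form that vanishes on the wall and is positive on $b$. Every curve contracted by $X_b\to Z$ defines a positive multiple of $\alpha$. By Lemmas \ref{lem_wall} and \ref{lem_sign}, $\alpha$ has no zeros on $a$, and all the summands of $M_b$ outside $\add U$ have the sign of $\alpha|_a$. By Lemma \ref{lem_crossing}, $[M_a,M_c]$ is tilting, and $(M_a,M_b,M_c)$ is transitive if $\alpha|_a>0$.

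By induction, this applies to all $b$. The hyperplane spanned by a wall therefore meets no open cone, which gives the first statement. The second follows as well.

A class in $-a$ is negative on all curves in the fibers of $X_a$. Hence every non-free indecomposable summand of $M_a$ is $M_{-a}$-negative, and all maps $M_{-a}\to M_a$ locally factor through free modules. The same holds in the opposite direction, so $M_a$ and $M_{-a}$ are adjacent along $R$. Now (\ref{eq_exchange}) and (\ref{eq_syzygy}) give $\add M_{-a}\subset\add M_a^\vee$. Exchanging $a$ and $-a$, we get equality.
\end{proof}

Denote by $F_{ab}$ and $G_{ab}$ the functors from $X_b$ to $X_a$ defined by the fiber product over $Y$ and by the closure of the graph.

\begin{COR}\label{cor_equiv}
For any two members of a web, $F_{ab}$ and $G_{ab}$ are equivalences $\dD^b(X_b)\to\dD^b(X_a)$. We have $G_{ab}G_{bc}\simeq G_{ac}$ if $b$ lies between $a$ and $c$, and
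$$
F_{ab}\simeq G_{a,-b}\,G_{-b,b}.
$$
\end{COR}
\begin{proof}
The statements about $G$ follow from Proposition \ref{prop_kernels} and Theorem \ref{thm_web}. Locally $\add M_{-b}=\add M_b^\vee$. Hence $\phi_{M_{-b},M_b^\vee}$ is a Morita equivalence, and the triple $(M_a,M_{-b},M_b^\vee)$ is transitive. By Proposition \ref{prop_kernels}, $F_{ab}\simeq G_{a,-b}F_{-b,b}$. Finally, $F_{-b,b}=G_{-b,b}$ by Lemma \ref{lem_integral}.
\end{proof}

The Morita equivalence in this proof is inverse to the equivalence of \cite{VdB}. So for $a=-b$ we recover the theorem of \cite[Section 4]{BB}. For $a=b$, we see that the structure sheaf of $X_a\times_YX_a$ is a kernel of the flop-flop functor.

\section{Spherical pairs over an arbitrary base}

We replace the category $\dD^b(W)/\kK^b$ by the derived category of a sheaf of algebras. The SODs then come from two idempotents.

\subsection{The quotient category}

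Let $X$ and $X^+$ be any two models, and let $p$ and $q$ now denote the projections from the closure $\Gamma$ of the graph. Let $\kK^-\subset\dD^-(\Gamma)$ and $\kK^b\subset\dD^b(\Gamma)$ be the common kernels of $Rp_*$ and $Rq_*$. Put $\Lambda_0=\Lambda_{M\oplus M^+}$, and let $e,e^+\in\Lambda_0$ be the two projections.

\begin{PROP}\label{prop_quotient}
There is an equivalence $\dD^b(\Gamma)/\kK^b\simeq\dD^b(\Lambda_0)$ which identifies $Rp_*$ and $Rq_*$ with multiplication by $e$ and $e^+$.
\end{PROP}
\begin{proof}
Put $\tT=p^*\mM\oplus q^*\mM^+$. By Proposition \ref{prop_kernels}, $R\pi_*\hHom(\tT,\tT)=\Lambda_0$. Hence the functor $H=R\pi_*\hHom(\tT,-)$ from $\dD^-(\Gamma)$ to $\dD^-(\Lambda_0)$ has a fully faithful left adjoint $(-)\otimes^{\mathbf L}_{\Lambda_0}\tT$. Under (V3), the two components of $H$ are $Rp_*$ and $Rq_*$. So $H$ induces an equivalence $\dD^-(\Gamma)/\kK^-\simeq\dD^-(\Lambda_0)$.

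We pass to bounded categories by truncation, as in \cite[Section 5.2]{BB}. The fibers of $p$ and $q$ have dimension at most 1, so the spectral sequences for $Rp_*$ and $Rq_*$ degenerate. Therefore $\kK^-$ is stable under truncations. Every morphism from an object of $\kK^-$ to a bounded complex then factors through an object of $\kK^b$, so $\dD^b(\Gamma)/\kK^b\to\dD^-(\Gamma)/\kK^-$ is fully faithful. If $H(E)$ is bounded, the same spectral sequences give $\tau_{<l}E\in\kK^-$ for $l\ll0$. Thus $H(E)\simeq H(\tau_{\geq l}E)$, which proves essential surjectivity.
\end{proof}

\subsection{The spherical functor}

Now let $M$ and $M^+$ be any reflexive sheaves such that $[M,M^+]$ and $[M^+,M]$ are tilting. Put $\Lambda=\Lambda_M$ and $\eE=\dD^b(\Lambda_0)$, and let $\gamma\colon\eE\to\dD^b(\Lambda)$ be multiplication by $e$. Its left and right adjoints
$$
\delta=(-)\otimes^{\mathbf L}_\Lambda e\Lambda_0,\qquad\rho=R\hHom_\Lambda(\Lambda_0e,-)
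$$
are fully faithful. They preserve bounded coherent complexes, since $e\Lambda_0$ and $\Lambda_0e$ locally have projective dimension at most 1 over $\Lambda$. We define $\gamma^+$, $\delta^+$ and $\rho^+$ in the same way.

\begin{PROP}\label{prop_pair}
The category $\eE$ has 4-periodical SODs
$$
\langle\ker\gamma^+,\im\delta^+\rangle=\langle\im\delta^+,\ker\gamma\rangle=\langle\ker\gamma,\im\delta\rangle=\langle\im\delta,\ker\gamma^+\rangle.
$$
The functor $\gamma\colon\ker\gamma^+\to\dD^b(\Lambda)$ is spherical, with cotwist $\phi_{M,M^+}\,\phi_{M^+,M}$.

Suppose that $M$ and $M^+$ are locally adjacent, and put $A=\Lambda_0/\Lambda_0e^+\Lambda_0$. Then $\ker\gamma^+\simeq\dD^b(A)$, and the twist is $\nu[4]$, where $\nu=(-)\otimes_A\mathcal{T}or_3^\Lambda(A,A)$ is an auto-equivalence of $\Coh(A)$.
\end{PROP}
\begin{proof}
The adjunctions give $\eE=\langle\ker\gamma,\im\delta\rangle=\langle\im\rho,\ker\gamma\rangle$, and similarly for $\gamma^+$. Consider the unit $\delta\to\rho^+\gamma^+\delta$. It becomes an isomorphism after applying $\gamma^+$. After applying $\gamma$, it becomes the unit for the equivalence $\gamma^+\delta=\phi_{M^+,M}$. So it is an isomorphism, and $\im\delta=\im\rho^+$. Likewise $\im\delta^+=\im\rho$. This gives the four SODs. By \cite[Propositions B.2 and B.3]{BB}, such SODs yield a spherical pair, and $\gamma|_{\ker\gamma^+}$ is spherical with cotwist $\gamma\delta^+\gamma^+\delta$.

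Assume now local adjacency, and use (\ref{eq_exchange}) with $M'=M^+$. The multiplication map
$$
\Lambda_0e^+\otimes^{\mathbf L}_{\Lambda_{M^+}}e^+\Lambda_0\to\Lambda_0
$$
is clearly an isomorphism on three of the four matrix entries. On the remaining one, its source is locally the complex $[M,K']\to[M,U_1]$. This is a resolution of the ideal in $\Lambda$ of maps that factor through $\add U$. So the cone of the multiplication map is $A$, and we have functorial triangles
$$
\delta^+\gamma^+N\to N\to N\otimes^{\mathbf L}_{\Lambda_0}A.
$$
They show that restriction of scalars $\dD^b(A)\to\eE$ is fully faithful, with image $\ker\gamma^+$. The spherical functor becomes restriction along $\Lambda\to A$. Its twist is therefore given by the cone of $A\otimes^{\mathbf L}_\Lambda A\to A$.

As $K'\in\add M^+$, the first sequence of (\ref{eq_exchange}) has an analogue $0\to K_2\to U_2\to K'$. We obtain a local projective resolution
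$$
0\to[M,K_2]\to[M,U_2]\to[M,U_1]\to\Lambda\to A\to0.
$$
Tensoring with $A$ kills $[M,U_1]$ and $[M,U_2]$. So the only non-zero higher Tor is $\mathcal{T}or_3^\Lambda(A,A)$, and it is a locally projective right $A$-module. By the dual argument, it is also locally projective on the left. Hence $\nu$ is exact and the twist is $\nu[4]$. Since the twist is an equivalence, so is $\nu$.
\end{proof}

\begin{THM}\label{thm_flop}
Let $X\xrightarrow{f}Y\xleftarrow{f^+}X^+$ satisfy (v), for example let $f$ satisfy (p). Put $W=X\times_YX^+$. Then $\dD^b(W)/\kK^b$ has 4-periodical SODs
\begin{align*}
&\langle\dD^b(\mathscr{A}_f),\dD^b(X^+)\rangle=\langle\dD^b(X^+),\dD^b(\mathscr{A}_{f^+})\rangle\\
&\qquad=\langle\dD^b(\mathscr{A}_{f^+}),\dD^b(X)\rangle=\langle\dD^b(X),\dD^b(\mathscr{A}_f)\rangle.
\end{align*}
The derived inclusion $\Psi\colon\dD^b(\mathscr{A}_f)\to\dD^b(X)$ is spherical. Its cotwist is the flop-flop functor, and its twist is $\nu[4]$, for an auto-equivalence $\nu$ of $\mathscr{A}_f$.
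\end{THM}
\begin{proof}
We have $W=\Gamma$ by Lemma \ref{lem_integral}. By Lemma \ref{lem_wall} with $Z=Y$, the generators are locally adjacent along $R$. So Propositions \ref{prop_kernels}, \ref{prop_quotient} and \ref{prop_pair} apply, and it remains to identify the spherical functor with $\Psi$.

The $A$-modules are the $\Lambda$-modules killed by the projection onto $\oO_Y\subset M$. Under (V3), they correspond to the objects of $\Per{-1}(X/Y)$ killed by $Rf_*$, that is, to $\mathscr{A}_f[1]$. For a complex $E$ over $\mathscr{A}_f$, truncating the columns of the \v{C}ech bicomplex gives a functorial isomorphism of $Rf_*\hHom(\mM,E)[1]$ with the term-wise complex $R^1f_*\hHom(\mM,E)$. Hence restriction along $\Lambda\to A$ corresponds to $\Psi[1]$.
\end{proof}

\textbf{Example.} Let $\lL$ be a line bundle on a smooth projective variety $S$. Let $X$ be the total space of $(\oO(-1)\boxtimes\lL)^{\oplus2}$ on $\mathbb{P}^1\times S$, and let $f$ contract the zero section $i$ onto $S$. Then $\mathscr{A}_f\simeq\Coh(S)$ and $\Psi(E)=i_*(\oO(-1)\boxtimes E)$. The Koszul resolution shows that, for a sheaf $E$, the complex $\Psi^*\Psi(E)$ has cohomology $E$ in degree $0$ and $E\otimes\lL^{-2}$ in degree $-3$. Here $\Psi^*$ is the left adjoint. So $\nu(E)=E\otimes\lL^{-2}$, and the twist is not a shift in general.

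\section{The schober of a compatible family}

Let $\hH$ be a locally finite arrangement of affine hyperplanes. For its faces, we write $\sigma\leq\tau$ if $\sigma\subset\overline\tau$. A triple of faces $(\sigma,\tau,\upsilon)$ is \emph{collinear} if some segment from a point of $\sigma$ to a point of $\upsilon$ meets $\tau$.

Following \cite{BKS,SV}, an \emph{$\hH$-schober} consists of triangulated categories $\eE_\sigma$ and of functors $\gamma\colon\eE_\sigma\to\eE_\tau$, for $\sigma\leq\tau$, which form a pseudo-functor and have fully faithful left adjoints $\delta$. For faces $\sigma$ and $\tau$ with a common lower bound, the composite $\gamma\delta$ defines a transition functor $\phi_{\sigma\tau}\colon\eE_\tau\to\eE_\sigma$. Two axioms are imposed.
\begin{itemize}
\item[(T)] For a collinear triple with a common lower bound, the adjunction counit gives an isomorphism $\phi_{\sigma\tau}\phi_{\tau\upsilon}\to\phi_{\sigma\upsilon}$.
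\item[(I)] If $\sigma$ and $\tau$ span the same affine subspace and share a facet, then $\phi_{\sigma\tau}$ is an equivalence.
\end{itemize}

Given a compatible family, we put
$$
M_\sigma=\bigoplus_{a\geq\sigma}M_a,\qquad\Lambda_\sigma=\Lambda_{M_\sigma},\qquad\eE_\sigma=\dD^b(\Lambda_\sigma),
$$
where $a$ runs over chambers. For $\sigma\leq\tau$, the sheaf $M_\tau$ is a summand of $M_\sigma$, and we let $\gamma$ be multiplication by the corresponding idempotent. Up to Morita equivalence, these data depend only on the local categories $\add M_a$.

\begin{THM}\label{thm_schober}
The categories $\eE_\sigma$ form an $\hH$-schober, with transition functors $\phi_{M_\sigma,M_\tau}$.
\end{THM}
\begin{proof}
For a face $\tau$ and a chamber $c$, let $\tau\circ c$ be the chamber $g\geq\tau$ that lies on the side of $c$ of every hyperplane containing $\tau$. If $c$ is on the positive side of a hyperplane and $\tau$ is on its non-negative side, then $g$ is on the positive side. Hence $g$ lies between $a$ and $c$ in each of the following cases:
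\begin{itemize}
\item[(a)] $a\geq\tau$;
\item[(b)] $a\geq\sigma$ and $c\geq\upsilon$, for a collinear triple $(\sigma,\tau,\upsilon)$.
\end{itemize}
Locally, choose a projective resolution $[M_g,P_1]\to[M_g,P_0]$ of $[M_g,M_c]$, with $P_i\in\add M_g$. By (a) and (\ref{eq_trans}),
\begin{equation}\label{eq_gate}
0\to[M_\tau,P_1]\to[M_\tau,P_0]\to[M_\tau,M_c]\to0
\end{equation}
is exact. It is a projective resolution over $\Lambda_\tau$. Together with the dual statement, this shows that every $[M_\sigma,M_\tau]$ has projective dimension at most 1 on both sides. So the functors $\phi_{M_\sigma,M_\tau}$ preserve bounded complexes.

The functors $\gamma$ compose strictly. For $\sigma\leq\tau$, the left adjoint of $\gamma$ is $\delta=\phi_{M_\sigma,M_\tau}$, and it is fully faithful. The transition functors are as stated, and the counit in (T) is given by composition of homomorphisms.

Let $(\sigma,\tau,\upsilon)$ be collinear and $c\geq\upsilon$. Tensoring the resolution (\ref{eq_gate}) with $[M_\sigma,M_\tau]$, we get $[M_\sigma,P_1]\to[M_\sigma,P_0]$. By (b), this is a resolution of $[M_\sigma,M_c]$. Summing over $c$ proves (T).

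Now let $\tau$ and $\upsilon$ span the same subspace. We prove that $[M_\tau,M_\upsilon]$ is tilting. The map $c\mapsto g=\tau\circ c$ is a bijection from the chambers around $\upsilon$ to those around $\tau$, with inverse $g\mapsto\upsilon\circ g$. Since $[M_g,M_c]$ generates the perfect complexes over $\Lambda_g$, sequence (\ref{eq_gate}) shows that the thick subcategory generated by $[M_\tau,M_c]$ contains $[M_\tau,M_g]$. Thus $[M_\tau,M_\upsilon]$ generates. For chambers $c,d\geq\upsilon$, we have
$$
\Ext^1_{\Lambda_\tau}([M_\tau,M_c],[M_\tau,M_d])=\Ext^1_{\Lambda_g}([M_g,M_c],[M_g,M_d]),
$$
because both sides are the cokernel of $[P_0,M_d]\to[P_1,M_d]$. By (a), the chamber $c=\upsilon\circ g$ lies between $g$ and $d$. So the two modules on the right are the images of $\Lambda_c$ and $[M_c,M_d]$ under the equivalence $\phi_{M_g,M_c}$, and the group vanishes. This proves (I).
\end{proof}

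\begin{COR}\label{cor_web_schober}
Every web carries a schober with $\eE_a\simeq\dD^b(X_a)$ and transition functors $G_{ab}$. At the wall of a flop $X_b\to Z\leftarrow X_c$, it restricts to the spherical pair in $\dD^b(X_b\times_ZX_c)/\kK^b$ of Theorem \ref{thm_flop}.
\end{COR}
\begin{proof}
Combine Theorems \ref{thm_web} and \ref{thm_schober} with Propositions \ref{prop_kernels} and \ref{prop_quotient}. The closure of the graph does not depend on the base, and it equals $X_b\times_ZX_c$ by Lemma \ref{lem_integral}.
\end{proof}

\section{Compound Du Val singularities}

In this section $Y$ satisfies (d), and $X$ is a model. We construct a compatible family on a periodic arrangement, first locally and then over $Y$.

The singularities of $Y$ are hypersurface double points. They are rational by \cite{El}, hence canonical. So every normal small projective modification $Z\to Y$ is crepant, canonical and Gorenstein, and $\oO_Z$ has no higher direct images. The argument for the next lemma goes back to M. Reid \cite{Re}.

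\begin{LEM}\label{lem_cdv}
Every model $Z$ of $Y$ satisfies (d).
\end{LEM}
\begin{proof}
Let $\bar Y=\Spec\oO_{Y,y}/(g_1,\ldots,g_{n-2})$ and $\bar Z=Z\times_Y\bar Y$. The variety $Y$ is regular along $\bar Y\setminus y$, so the small morphism $Z\to Y$ is an isomorphism there. As the fiber over $y$ has dimension at most 1, $\bar Z$ is a complete intersection surface in $Z$. It is therefore Gorenstein and integral, and a generator of $\omega_{\bar Y}$ generates $\omega_{\bar Z}$. Since $\bar Y$ has a rational singularity, this generator is regular on any resolution $\mu\colon S\to\bar Z$. So $\mu_*\omega_S=\omega_{\bar Z}$. By Kempf's criterion, $\bar Z$ is normal with rational singularities. Being Gorenstein, they are Du Val.
\end{proof}

\subsection{2-periodicity of mutation}

Fix a point $y$ whose fiber contains $r\geq1$ curves. Put $R_0=k[[g_1,\ldots,g_{n-2}]]\subset R$, and denote reduction $(-)\otimes_{R_0}k$ by a bar. Let $\Xi\subset\Spec R$ be the image of the exceptional locus. It has dimension at most $n-3$ and meets $\Spec\bar R$ in the closed point only. Hence a finite $R$-module supported on $\Xi$ is a finite torsion $R_0$-module.

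We call a reflexive $R$-module $M$ \emph{modifying} if it is locally free outside $\Xi$ and $\Lambda_M$ is maximal Cohen--Macaulay (MCM) over $R$, cf. \cite{IW1}. The basic generator $M_X=\bigoplus_{i=0}^rH^0(\mM_i)$ is modifying, by Grothendieck duality and crepancy.

\begin{PROP}\label{prop_mutation}
Let $M=U\oplus N$ be basic and modifying, with $N$ indecomposable and $U\neq0$. Then $\rk N\leq6$. Let $U_0\to N$ be the minimal map from $\add U$ through which all maps $U\to N$ factor, and let $N'$ be its kernel. Then $N'$ is indecomposable, and $M'=U\oplus N'$ is basic, modifying and adjacent to $M$ along $U$. We have $v(N)+v(N')=v(U_0)$. The same construction applied to $N'$ gives back $N$.
\end{PROP}
\begin{proof}
Put $\Lambda=\Lambda_U$ and $E=[U,N]$. The modules $\Lambda$, $E$ and $\Lambda_N=\End_\Lambda(E)$ are MCM. So they are flat over $R_0$, and their reductions are reflexive over $\bar R$. Let $\widetilde U$ and $\widetilde N$ be the reflexive hulls of $\bar U$ and $\bar N$. Comparing outside the closed point, we get
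$$
\bar\Lambda=\End_{\bar R}(\widetilde U),\qquad\bar\Lambda_N=\End_{\bar\Lambda}(\bar E)=\End_{\bar R}(\widetilde N).
$$
In particular, $\widetilde N$ has a local endomorphism ring. An indecomposable reflexive module on a Du Val singularity has rank at most 6, so $\rk N\leq6$.

The algebras $\Lambda$ and $\bar\Lambda$ are symmetric orders \cite[Proposition 2.4]{IR}, so their categories of MCM modules are Frobenius. We need two facts about the stable category of $\bar\Lambda$. By Auslander--Reiten duality in dimension two, its shift $[1]$ is a Serre functor \cite[Theorem 8.3]{IY}. Further, it is the category of reflexive $\bar R$-modules modulo $\add\widetilde U$. By the McKay correspondence \cite{RV}, this is the category of projective modules over the preprojective algebra of a disjoint union of Dynkin diagrams. The Nakayama permutation of such an algebra has order at most two. Therefore
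\begin{equation}\label{eq_surface}
\bar E[2]\simeq\bar E,\qquad\dim\Ext^1_{\bar\Lambda}(\bar E,\bar E)=\dim\Ext^2_{\bar\Lambda}(\bar E,\bar E).
\end{equation}

We lift this periodicity to $\Lambda$. Put $C=\tau_{\geq1}R\Hom_\Lambda(E,E)$. Since $\End_\Lambda(E)$ is flat over $R_0$ with reduction $\End_{\bar\Lambda}(\bar E)$, we have
$$
C\otimes^{\mathbf L}_{R_0}k=\tau_{\geq1}R\Hom_{\bar\Lambda}(\bar E,\bar E).
$$
The cohomology modules of $C$ are supported on $\Xi$, so they are finite and torsion over $R_0$. Truncate $C$ in a large degree, and represent the result by a minimal complex of finite free $R_0$-modules
$$
0\to C^1\xrightarrow{d^1}C^2\xrightarrow{d^2}C^3\to\cdots.
$$
By (\ref{eq_surface}), $C^1$ and $C^2$ have the same rank. The complex is generically exact, so $d^1$ is injective and generically bijective, and $d^2=0$. Consequently, $\Ext^1_\Lambda(E,E)=0$, and $\Ext^2_\Lambda(E,E)\to\Ext^2_{\bar\Lambda}(\bar E,\bar E)$ is onto.

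The module $E'=[U,N']$ is the minimal syzygy of $E$. It is MCM, indecomposable and not projective, and $\Ext^1_\Lambda(E',E')=\Ext^1_\Lambda(E,E)=0$. Lift the class of a stable isomorphism $\bar E\to\bar E[2]$ to $\Ext^2_\Lambda(E,E)=\Ext^1_\Lambda(E',E)$. The middle term of the resulting extension is flat over $R_0$ and has projective reduction, so it is projective. We obtain exact sequences
$$
0\to E'\to[U,U_0]\to E\to0,\qquad0\to E\to[U,U_1]\to E'\to0,
$$
with $U_i\in\add U$. They imply the last two statements of the proposition.

Applying $\Hom_\Lambda(\Lambda\oplus E,-)$ and $\Hom_\Lambda(-,\Lambda\oplus E')$ to the second sequence, we get exact sequences
\begin{align*}
&0\to[M,N]\to[M,U_1]\to[M,N']\to0,\\
&0\to[N',M']\to[U_1,M']\to[N,M']\to0.
\end{align*}
By the first one, $[M,M']$ has projective dimension at most 1, generates, and consists of maps that factor through $\add U$. By the second one, it has no self-extensions. The same argument applies to $[M',M]$, so $M$ and $M'$ are adjacent. Finally, $[U,M']$ is MCM, and $[N,M']$ has depth at least $n-1$, being a summand of $[M,M']$. Hence $[N',M']$ is MCM, and $M'$ is modifying.
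\end{proof}

We call $M'$ the \emph{mutation} of $M$ at $N$.

\subsection{The local arrangement}

Let $\mathscr{M}_y$ be the set of isomorphism classes of iterated mutations of $M_X$. For $M\in\mathscr{M}_y$, the vectors $v(N)$ of its indecomposable summands form a basis of $\ZZ\oplus\Pic\widehat X$. Indeed, this holds for $M_X$ and is preserved by mutation. So the points $c_1(N)/\rk N$ are the vertices of a simplex $\Delta(M)\subset\RR^r$.

\begin{PROP}\label{prop_tiling}
The map $M\mapsto\Delta(M)$ is a bijection from $\mathscr{M}_y$ to the closed chambers of a locally finite arrangement $\hH_y$ in $\RR^r$. Moreover:
\begin{itemize}
\item[(i)] every $\Delta(M)$ has its vertices in $\frac1{60}\ZZ^r$ and lies in a cube $\prod[m_i,m_i+1]$ with $m_i\in\ZZ$;
\item[(ii)] $\mathscr{M}_y$ is a compatible family, and a common vertex of two simplices corresponds to isomorphic summands;
\item[(iii)] $\mathscr{M}_y$ contains every basic reflexive $L$ with $[M_X,L]$ tilting;
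\item[(iv)] $\mathscr{M}_y$ is stable under twisting by $\Pic\widehat X$, so $\hH_y$ is $\ZZ^r$-periodic.
\end{itemize}
\end{PROP}
\begin{proof}
A mutation changes a single summand, so one of the two cases of Lemma \ref{lem_crossing} always applies. Hence, if $[L,M]$ is tilting for one $M\in\mathscr{M}_y$, it is tilting for all. The dual statement holds for $[M,L]$. In particular, $[L,M]$ is tilting for all $L,M\in\mathscr{M}_y$.

Let $[L,M]$ be tilting, with $L$ and $M$ basic and one of them in $\mathscr{M}_y$. As $\phi_{L,M}$ induces an isomorphism on $K_0$, both define non-degenerate simplices in $\RR^r$. By (\ref{eq_class}), $\Delta(L)$ lies on one side of each facet hyperplane of $\Delta(M)$. This is the inner side if and only if the summand at the opposite vertex is $L$-positive. By duality, $\Delta(M)$ lies on one side of each facet hyperplane of $\Delta(L)$. If the two interiors meet, then $M^1=0$, and so $L\simeq M$. Similarly, if an indecomposable summand of $L$ gives a vertex of $\Delta(M)$, then by (\ref{eq_class}) its complex has no term $M^1$, so it is the summand of $M$ at that vertex.

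Let $\lL$ be a nef line bundle on $\widehat X$, and write $M_X\lL$ for the reflexive twist. The tilting bundle $\mM\otimes\lL$ is globally generated, so $\Ext^1(\mM,\mM\otimes\lL)=0$. Also $\Ext^2(\mM\otimes\lL,-)$ vanishes on $\Per{-1}(\widehat X/R)$. Hence
$$
[M_X,M_X\lL]=[M_X\lL^{-1},M_X]
$$
is tilting. By the above, no simplex $\Delta(M)$ is cut by a facet hyperplane of $\Delta(M_X)\pm c_1(\lL)$. These include all the hyperplanes $x_i=m$ with $m\in\ZZ$. Together with the bound $\rk N\leq6$, this proves (i).

By (i), the simplices form a locally finite family. Each facet of $\Delta(M)$ is shared with the simplex of a mutation, which lies on the other side because $v(N')=v(U_0)-v(N)$. So a general ray from an interior point of $\Delta(M_X)$ never leaves the union of the simplices. Being closed, this union is $\RR^r$. A facet hyperplane meets no open simplex, so it is a union of facets. Thus these hyperplanes form a locally finite arrangement, whose closed chambers are the simplices.

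Now Lemma \ref{lem_crossing}(i) gives transitivity across each wall, which completes the proof of (ii). For (iii), choose $M\in\mathscr{M}_y$ such that the interiors of $\Delta(M)$ and $\Delta(L)$ meet; then $L\simeq M$. In particular, $M_X\lL\in\mathscr{M}_y$ for nef $\lL$. Mutation is reversible and commutes with twisting, and nef classes generate $\Pic\widehat X$. This gives (iv).
\end{proof}

\subsection{The global arrangement}

Choose a group $\LL$ of Cartier divisors on $X$ that maps isomorphically onto the lattice $N^1(X/Y)$, and put $V=\LL\otimes\RR$. The degrees on the curves over $y$ define a linear map $\rho_y\colon V\to\RR^{r(y)}$. Its image lies in no hyperplane of $\hH_y$, because small ample classes are sent to the interior of $\Delta(M_X)$. We define $\hH$ as the set of all non-empty preimages $\rho_y^{-1}(H)$, for closed points $y\in Y$ and $H\in\hH_y$.

The fibers of $f$ form a bounded family, so only finitely many maps $\rho_y$ occur. By Proposition \ref{prop_tiling}(i) and (iv), only finitely many arrangements $\hH_y$ occur. Hence $\hH$ is locally finite and $\LL$-periodic. Its chambers are bounded, since the kernels of the $\rho_y$ intersect in zero. For a chamber $a$, let $M_{a,y}\in\mathscr{M}_y$ be the module whose simplex contains $\rho_y(a)$. If the fiber over $y$ is a point, we put $M_{a,y}=R$.

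\begin{PROP}\label{prop_global}
For every chamber $a$, there is a reflexive sheaf $M_a$ on $Y$ whose completion at every closed point $y$ has additive closure $\add M_{a,y}$.
\end{PROP}

The proof is a general position argument, given in Appendix \ref{app_global}. Next we identify the part of $\hH$ that comes from birational geometry. Let $\hH_0\subset\hH$ consist of the hyperplanes through $0$.

\begin{PROP}\label{prop_cdv_web}
The iterated flops of extremal rays of $X$ over $Y$ form a web in $V$, whose arrangement is $\hH_0$. If the closure of a chamber $a$ of $\hH$ contains $0$, one can take for $M_a$ the generator of the model whose ample cone contains $a$.
\end{PROP}
\begin{proof}
Consider the models $X_b$ such that all divisors in $\LL$ are Cartier on $X_b$, one of them is relatively ample, and $[M_X,M_b]$ is tilting. The model $X$ is among them. By Proposition \ref{prop_tiling}(iii), the basic local generator of $X_b$ lies in $\mathscr{M}_y$. Its simplex has a vertex at $0$, and by (V2) it spans the nef cone of $\widehat X_b$. Hence the ample cone of $X_b$ in $V$ is a chamber of $\hH_0$, and $M_b$ has the local type required in the second statement.

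Take a facet of this cone and an integral class in its relative interior. By (V2), the class is relatively globally generated. It defines a contraction $X_b\to Z$ onto a model of $Y$. By Lemma \ref{lem_cdv}, this contraction satisfies (p). So by (V4) it has a flop $X_c$, which satisfies (v) and has the same Cartier divisors. The classes just across the facet are relatively ample on $X_c$.

The morphisms $X_b\to Z$ and $X_c\to Z$ fail to be isomorphisms over the same subset of $Z$. This subset is finite over $Y$, for otherwise $X_b\to Y$ would have a fiber of dimension 2. Therefore $X_c$ is a model of $Y$. Lemmas \ref{lem_wall}, \ref{lem_sign} and \ref{lem_crossing} show that $[M_X,M_c]$ is tilting, exactly as in the proof of Theorem \ref{thm_web}. Thus we can cross every facet within our class of models, and we reach every chamber of $\hH_0$. A small model is determined by any of its relatively ample classes, so each chamber gives a single model.
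\end{proof}

If $X$ is $\mathbb{Q}$-factorial, then $V=(\Cl Y/\Pic Y)\otimes\RR$, and the web consists of all small projective $\mathbb{Q}$-factorializations of $Y$. For instance, Corollary \ref{cor_equiv} applies to any two projective crepant resolutions of a Gorenstein terminal threefold.

\begin{THM}\label{thm_main}
The sheaves $M_a$ can be chosen so that the categories $\eE_\sigma=\dD^b(\Lambda_\sigma)$ form an $\LL$-equivariant $\hH$-schober. It has properties (1)--(4) stated in the Introduction.
\end{THM}
\begin{proof}
The group $\LL$ acts freely on the chambers, as they are bounded. Choose $M_a$ by Proposition \ref{prop_global} for one chamber in each orbit, and put $M_{a+D}=(M_a\otimes\oO_Y(D))^{\vee\vee}$. These sheaves have the required local types by Proposition \ref{prop_tiling}(iv).

If $b$ lies between $a$ and $c$, the same is true of the corresponding chambers of every $\hH_y$. So the family is compatible by Proposition \ref{prop_tiling}(ii), and Theorem \ref{thm_schober} gives a schober. The canonical identifications $\Lambda_{\sigma+D}=\Lambda_\sigma$ respect the idempotents and are additive in $D$. They define the equivariant structure. Properties (1)--(3) follow from Proposition \ref{prop_cdv_web} and Corollaries \ref{cor_equiv} and \ref{cor_web_schober}.

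In view of Proposition \ref{prop_pair} and Corollary \ref{cor_web_schober}, for (4) it suffices to show that $M_{a,y}$ and $M_{b,y}$ are adjacent whenever $a$ and $b$ share a wall. Let $\beta$ be a general point of the wall. Then $\rho_y(\beta)$ is in the relative interior of a common face of the two simplices. The vertices of this face define a common summand $U$. Consider a facet hyperplane of $\Delta(M_{a,y})$ opposite to any other vertex. It contains $\rho_y(\beta)$, so its preimage is the hyperplane of the wall, and it separates the two simplices. Thus the summands of $M_{a,y}$ outside $\add U$ are $M_{b,y}$-negative, and all maps $M_{b,y}\to M_{a,y}$ factor through $\add U$. The opposite direction is symmetric.
\end{proof}

As in \cite{SV}, we regard an $\LL$-equivariant $\hH$-schober as a perverse schober on the torus $V_{\mathbb C}/\LL$. For a threefold over a complete local base, the complement of the arrangement in this torus is the stringy K\"ahler moduli space of \cite{HW2,DW3}. In that setting Theorem \ref{thm_schober} applies directly to the family $\mathscr{M}_y$.

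\appendix

\section{Sheaves with prescribed local type}\label{app_global}

We prove Proposition \ref{prop_global}. The sheaf $M_a$ will be the cokernel of a general map of large size.

After a translation by $\LL$, we may assume that $a$ contains $D/m$, where $D\in\LL$ is $f$-ample and $m$ is a positive integer. Fix an ample $\oO_Y(1)$. The sheaf $R^1f_*\oO_X(-D)$ is generated by finitely many classes in groups $H^1(X,\oO_X(-D)\otimes f^*\oO_Y(l_i))$. They define an extension
$$
0\to\oO_X(-D)\to\pP^\vee\to\textstyle\bigoplus_if^*\oO_Y(-l_i)\to0
$$
with $R^1f_*\pP^\vee=0$. By (V1) and (V2), $\pP$ is locally projective in $\Per{-1}(X/Y)$. After adding trivial summands, it has rank $m+s$ with $s\geq1$. Put $P=f_*\pP$. Let $N_0,\ldots,N_r$ be the indecomposable summands of $M_{a,y}$. As $\rho_y(D/m)$ is an interior point of $\Delta(M_{a,y})$, we have
\begin{equation}\label{eq_positive}
v(P)-v(R^s)=(m,D)=\textstyle\sum_im_i\,v(N_i),\qquad m_i\geq1.
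\end{equation}

Fix a positive integer $t$. Call an element $\varphi$ of the fiber $E_y=[\oO^{st},P^t]\otimes k(y)$ \emph{good} if the map
$$
(\Lambda_{P^t}\oplus\Lambda_{\oO^{st}})\otimes k(y)\to E_y,\qquad(\alpha,\alpha')\mapsto\alpha\varphi-\varphi\alpha'
$$
is onto. Stratify $Y$ so that the three sheaves involved are locally free on each stratum. Then the good elements form an open subset in the total space of $E$ over each stratum.

\begin{LEM}\label{lem_generic}
There exists $t$ such that, for every $y$, the elements that are not good have codimension greater than $n$ in $E_y$, and the cokernel of any $\varphi\colon R^{st}\to P^t$ with good reduction is isomorphic to $\bigoplus N_i^{tm_i}$.
\end{LEM}
\begin{proof}
We work over $R$. Let $M$ be the completed generator of $X$, $\Lambda=\Lambda_M$, and $T_i=[M,N_i]$. The module $T=\bigoplus T_i$ is tilting. A map $\varphi$ defines a complex $C_\varphi=\{Q_1\to Q_0\}$ of projective $\Lambda$-modules in degrees $-1$ and $0$, where $Q_1=[M,R^{st}]$ and $Q_0=[M,P^t]$.

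The images of the simple $\End(T)$-modules under the tilting equivalence have the form $S_j[\epsilon_j]$, where $\epsilon_j\in\{0,1\}$ and $S_j$ is a module killed by the maximal ideal of $R$. Up to sign, $\dim S_j$ is the coefficient of $v(N_j)$ in $v(M)$. Only finitely many such systems of vectors occur as $y$ varies, so $\dim S_j\leq d$ for some $d$ independent of $y$.

A perfect complex lies in $\add T$ if and only if it has no morphisms to $S_j[i]$ for $i\neq\epsilon_j$. For $C_\varphi$, this is the condition
\begin{itemize}
\item[$(*)$] $\Hom(Q_0,S_j)\to\Hom(Q_1,S_j)$ is injective if $\epsilon_j=1$, and surjective if $\epsilon_j=0$.
\end{itemize}
It depends only on the image of $\varphi$ in $E_y$. We estimate the codimension of the locus where it fails. By (\ref{eq_positive}), a module $S$ of finite length satisfies
$$
\theta(S):=\dim\Hom(Q_0,S)-\dim\Hom(Q_1,S)=t\textstyle\sum_im_i\,\chi(T_i,S).
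$$

Let $\epsilon_j=1$. Then $\Hom(T,S_j)=0$, so $\theta(S)\leq-t$ for every non-zero submodule $S\subset S_j$. If injectivity fails, there are such an $S$ and a surjection $h\colon Q_0\to S$ with $h\varphi=0$. For fixed $(S,h)$, this imposes $\dim\Hom(Q_1,S)$ independent linear conditions on $\varphi$, because $Q_1$ is projective. The pairs $(S,h)$ with a given dimension vector of $S$ depend on at most $d^2+\dim\Hom(Q_0,S)$ parameters. So injectivity fails in codimension at least $t-d^2$.

Let $\epsilon_j=0$. Every non-zero quotient $S$ of $S_j$ has $\Ext^1(T,S)=0$, so $\theta(S)\geq t$. The same count, applied to the $k$-dual of $S_j$ and the $\Lambda$-dual of $C_\varphi$, gives the same bound. We take $t>d^2+n$.

It remains to compare $(*)$ with goodness. If $(*)$ holds, then $\Hom(C_\varphi,C_\varphi[1])=0$, which says that $\varphi$ is good. Conversely, a good element has an open orbit under the group of units of $(\Lambda_{P^t}\times\Lambda_{\oO^{st}})\otimes k(y)$. This orbit meets the dense invariant set where $(*)$ holds, so it is contained in that set. Finally, $(*)$ and (\ref{eq_positive}) give $C_\varphi\simeq\bigoplus T_i^{tm_i}$. Multiplying by the projection onto $R\subset M$, we get the statement about the cokernel.
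\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_global}]
Take $t$ as in Lemma \ref{lem_generic}. For $l\gg0$, the sheaf $[\oO_Y(-l)^{st},P^t]$ is generated by a finite-dimensional space $B$ of sections. The pairs $(\varphi,y)\in B\times Y$ with $\varphi$ not good at $y$ form a constructible set. Its fibers over $Y$ have codimension greater than $n=\dim Y$, so it does not dominate $B$. Hence a general $\varphi\in B$ is good at every point, and we put $M_a=\operatorname{coker}\varphi$.
\end{proof}

\section{A web without a common roof}\label{app_roof}

We show that, for a face of codimension two, the category $\eE_\sigma$ cannot in general be obtained from a variety in the manner of Proposition \ref{prop_quotient}. Consider the isolated compound Du Val singularity
$$
Y=\{xy=f_1f_2f_3\}\subset\mathbb{A}^4,\qquad f_1=z^2-w^2,\quad f_2=2zw,\quad f_3=z^2+w^2.
$$
For an ordering $(i,j,l)$ of $1,2,3$, let $X_{ijl}\subset Y\times\mathbb{P}^1\times\mathbb{P}^1$ be the closure of the graph of $(f_i/x,\ f_if_j/x)$. It is covered by three charts, with equations $uv=f_i$, $uv=f_j$ and $uv=f_l$, and it is a model with two exceptional curves. The divisors $\{x=f_i=0\}$ are Cartier on all six models and span their groups $N^1_\RR$. So these models belong to one web.

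\begin{PROP}
Let $\widetilde W$ be a reduced irreducible variety with proper $Y$-morphisms to $X=X_{123}$, $X'=X_{213}$ and $X_{312}$. Then the functor $\widetilde G$ from $X'$ to $X$, given by pull-back and push-forward through $\widetilde W$, is not isomorphic to the flop functor $G$.
\end{PROP}
\begin{proof}
Suppose that it is. Then $\widetilde G(\oO_{X'})\simeq\oO_X$, so $\widetilde W$ dominates $Y$. We get a surjection $\mu\colon\widetilde W\to\Gamma$ onto the closure of the graph of $X\dashrightarrow X'$. The push-forward of $\oO_{\widetilde W}$ to $X'$ has generic rank one, so it equals $\oO_{X'}$ by normality.

Put $s=f_1/x$, $t=f_2/x$ and $u=f_3/x$. The open subset of $\Gamma$ on which $s$, $t$ and $f_1f_2/x=xst$ are finite is $\Spec B$, for the subalgebra $B=k[z,w,x,s,t]$ of $k(Y)$. We have
$$
u^2=s^2+t^2.
$$
Give $z$ and $w$ degree 1, and $x$ degree 2. The part of $B$ of degree zero is the polynomial ring $k[s,t]$, in which $s^2+t^2$ is not a square. So $u\notin B$. On the other hand, $u$ defines a morphism $\widetilde W\to X_{312}\to\mathbb{P}^1$, and by the displayed equation it has no poles over $\Spec B$. Hence $\oO_\Gamma\to R\mu_*\oO_{\widetilde W}$ is not an isomorphism. As $\mM'^\vee$ generates, the natural map $G(\mM')\to\widetilde G(\mM')$ is not an isomorphism either.

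By the proof of Proposition \ref{prop_kernels}, $G(\mM')$ is a globally generated torsion-free sheaf. By assumption, so is $\widetilde G(\mM')$, and it has the same rank. The natural map is bijective on global sections, which equal $M'$ on both sides. It is therefore surjective, hence an isomorphism. This is a contradiction.
\end{proof}

\end{document}
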